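\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{A short proof of the Minkowski existence theorem\\ for convex sets in cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Sd}{{\mathbb S}^{d-1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{{\rm d}}
\newcommand{\epi}{{\rm epi}\,}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
Schneider proved that every finite Borel measure on the unit vectors interior to the polar of a pointed convex cone $C$ is the surface area measure of a convex set whose complement in $C$ has finite volume. We give a direct and elementary proof. It minimizes one functional and compares the minimizer with two explicit competitors. It needs neither an approximation of the measure nor a previously known existence theorem. We also give a short, independent proof of Schneider's stability estimate.
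\end{abstract}

\section{Introduction}\label{sec1}

The Minkowski problem asks for a convex set whose boundary area is distributed over the normal directions in a prescribed way. Let $K\subset\R^d$, $d\ge 2$, be closed and convex, and let $\omega$ be a Borel subset of the unit sphere $\Sd$. The value $S_{d-1}(K,\omega)$ of the {\em surface area measure} is the $(d-1)$-dimensional Hausdorff measure of the set of those boundary points of $K$ which have an outer unit normal in $\omega$. For compact $K$, the measures that occur are described by Minkowski's theorem; see \cite[Sect. 8.2]{Sch14}.

This note concerns unbounded sets. Throughout, $C\subset\R^d$ is a closed convex cone with apex at the origin $o$, which has interior points and contains no line. We put
$$ C^\circ:=\{y\in\R^d:\langle y,z\rangle\le 0\mbox{ for all }z\in C\},\qquad \Omega_C:=\Sd\cap{\rm int}\,C^\circ.$$
A closed convex set $K\subset C$ is {\em $C$-close} if the volume $V_d(C\setminus K)$ is finite, and {\em $C$-full} if $C\setminus K$ is bounded. Its surface area measure is considered on $\Omega_C$ only. In \cite{Sch18}, Schneider obtained the following result.

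\vspace{2mm}

\noindent{\bf Theorem A.} {\em Every finite Borel measure on $\Omega_C$ with compact support is the surface area measure of a $C$-full set.}

\vspace{2mm}

The main theorem of his subsequent paper \cite{Sch21} dispenses with the assumption on the support. Our purpose is to give a simpler proof of it.

\begin{theorem}[Schneider]\label{T1}
For every finite Borel measure $\varphi$ on $\Omega_C$, some $C$-close set $K$ satisfies $S_{d-1}(K,\cdot)=\varphi$.
\end{theorem}

We know of two earlier proofs. The original one starts from Theorem A, which rests on a constrained extremal problem and on Aleksandrov's lemma about the derivative of the volume of Wulff shapes. It then exhausts $\Omega_C$ by compact sets and passes to the limit, using the weak continuity of surface area measures and an integral formula for $V_d(C\setminus K)$. The extensions in \cite{Sch24} and \cite{AYZ26} proceed in the same two stages. The second proof, by Semenov and Zhao \cite[Thm. 3.5]{SZ24}, translates the problem into the Dirichlet problem for the Monge--Amp\`ere equation and quotes the classical existence theorem for the latter. The usual proof of that theorem again has two stages. It treats discrete measures by Perron's method, and general ones by means of Aleksandrov's maximum principle and weak continuity; see \cite[Sect. 3]{Moo18}.

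The proof below uses none of these results and works with the given measure from the start. We write $K$ as the epigraph of a convex function and minimize a functional without a volume constraint. Raising those supporting hyperplanes of the minimizer whose normals lie in a given compact set shows that $S_{d-1}(K,\cdot)\ge\varphi$. Lowering the whole set shows that $S_{d-1}(K,\Omega_C)\le\varphi(\Omega_C)$. Hence the two measures agree. Each competitor is the maximum of two functions, and a pointwise estimate takes the place of a formula for the first variation.

Several ingredients are borrowed. Variational solutions of such problems go back to Minkowski and Aleksandrov. The passage to convex functions is classical as well; see Bakelman \cite{Bak94} and \cite[Sect. 3]{SZ24}. Our functional is a Lagrangian form of the extremal problem in \cite{Sch18}. It can also be read as Kantorovich's dual functional with an obstacle. Without the obstacle, and for a fixed source of finite mass, that functional was used by Gangbo \cite{Gan94} to prove Brenier's theorem, and by Gu, Luo, Sun and Yau \cite{GLSY16} for unbounded polyhedra. The idea of combining a one-sided variational inequality with a comparison of total masses appears in the recent proof of Minkowski's theorem for convex bodies by Mussnig and Ulivelli \cite{MU26}. They too avoid Aleksandrov's lemma, by means of mixed volumes, parallel bodies and the density of differences of support functions. Our contribution is the choice of competitors, which yields an inequality between the measures themselves and is unaffected by the noncompactness of $\Omega_C$.

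The same coordinates lead to a short proof of the second theorem of \cite{Sch21}. Let $d_H$ denote the Hausdorff distance. The L\'evy--Prokhorov distance $\delta_{LP}(\mu,\nu)$ of finite Borel measures on $\Omega_C$ is the infimum of all $\varepsilon>0$ such that
$$ \mu(A)\le\nu(A_\varepsilon)+\varepsilon\quad\mbox{and}\quad\nu(A)\le\mu(A_\varepsilon)+\varepsilon$$
for all Borel sets $A\subset\Omega_C$. Here $A_\varepsilon$ is the open Euclidean $\varepsilon$-neighborhood of $A$ in $\Omega_C$.

\begin{theorem}[Schneider]\label{T2}
Suppose that the surface area measures of the $C$-full sets $K,L$ are concentrated on a compact set $\omega\subset\Omega_C$ and have total mass at most $b$. Then
$$ d_H(K,L)\le c\,\delta_{LP}(S_{d-1}(K,\cdot),S_{d-1}(L,\cdot))^{1/d},$$
where $c$ depends only on $C$, $\omega$ and $b$.
\end{theorem}

In \cite{Sch21}, following \cite{HS02}, this is reduced to stability estimates for mixed volumes of convex bodies. We replace these estimates by an integration of the remainder in the Fenchel--Young inequality along parallel lines. That remainder is a familiar tool in the stability theory of optimal transport; see, for example, \cite[Sect. 4]{CPP26}.

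Section \ref{sec2} introduces the coordinates, and Section \ref{sec3} completes the proof of Theorem \ref{T1}. The last two sections are supplements: Section \ref{sec4} recovers Theorem A, and Section \ref{sec5} proves Theorem \ref{T2}.

\section{Preliminaries}\label{sec2}

Put $n:=d-1$. We write $|E|$ for the Lebesgue measure of $E\subset\R^n$. Besides basic convexity and measure theory, we use the Arzel\`a--Ascoli theorem and two standard facts about a Lipschitz function $f:\R^n\to\R$ (see \cite[Sects. 3.1, 3.3]{EG92}). It is differentiable almost everywhere, and its graph over a Borel set $E$ has $n$-dimensional Hausdorff measure $\int_E\sigma(\nabla f)\,\D x$, where
$$ \sigma(p):=\sqrt{1+\|p\|^2}.$$

Choose orthonormal coordinates $\R^d=\R^n\times\R$ such that $w:=(o,1)\in{\rm int}\,C$. Every nonzero vector of $C^\circ$ then has negative last coordinate. Hence $C^\circ$ is the cone spanned by $P\times\{-1\}$, for a compact convex set $P\subset\R^n$. Its interior $U:={\rm int}\,P$ is not empty, since $C$ contains no line. The map
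$$ u(p):=(p,-1)/\sigma(p)$$
takes $U$ homeomorphically onto $\Omega_C$. Since $C=C^{\circ\circ}$, the cone $C$ is the epigraph of
$$ \gamma(x):=\max_{p\in P}\,\langle p,x\rangle.$$
This function is $R$-Lipschitz, with $R:=\max_{p\in P}\|p\|$.

Let $\F$ be the set of convex $R$-Lipschitz functions $f:\R^n\to\R$ with $f\ge\gamma$. For $f\in\F$, the epigraph $K=\epi f$ is a closed convex subset of $C$, and $V_d(C\setminus K)=\int_{\R^n}(f-\gamma)\,\D x$. The conjugate function
$$ f^*(p):=\sup_{x\in\R^n}\big(\langle p,x\rangle-f(x)\big)$$
satisfies
\begin{equation}\label{e1}
-f(o)\le f^*(p)\le 0\quad\mbox{for }p\in P.
\end{equation}
Being convex, it is continuous on $U$. If $f$ is differentiable at $x$, then
\begin{equation}\label{e2}
f(x)=\langle p,x\rangle-f^*(p)\quad\Longleftrightarrow\quad p=\nabla f(x),
\end{equation}
since both sides say that the concave function $\langle p,\cdot\rangle-f$ is maximal at $x$.

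For Borel sets $A\subset U$, let
$$ m_f(A):=|\{x\in\R^n:\nabla f(x)\mbox{ exists and belongs to }A\}|.$$
Where $\nabla f(x)$ exists, the only outer unit normal of $K$ at $(x,f(x))$ is $u(\nabla f(x))$. The two facts recalled above therefore give
\begin{equation}\label{e3}
S_{d-1}(K,u(A))=\int_{\{\nabla f\in A\}}\sigma(\nabla f)\,\D x=\int_A\sigma\,\D m_f.
\end{equation}

\section{Proof of Theorem \ref{T1}}\label{sec3}

Since $\sigma\ge1$, there is a finite Borel measure $\mu$ on $U$ with $\varphi(u(A))=\int_A\sigma\,\D\mu$ for all Borel sets $A\subset U$. By (\ref{e3}), it suffices to find $f\in\F$ such that $f-\gamma$ is integrable and $m_f=\mu$. We obtain it by minimizing
$$ \Phi(f):=\int_{\R^n}(f-\gamma)\,\D x+\int_U f^*\,\D\mu\ \in(-\infty,\infty],\qquad f\in\F.$$

\vspace{1mm}

\noindent{\em Step 1: A minimizer exists.} Let $f\in\F$ and $r:=f(o)\ge 0$. Then $f-\gamma\ge r/2$ on the ball of radius $r/(4R)$ about $o$. Together with (\ref{e1}), this gives
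$$ \Phi(f)\ge c_1r^d-\mu(U)\,r,$$
where $c_1>0$ does not depend on $f$. As $\Phi(\gamma)=0$, there is a minimizing sequence $(f_j)$ with $\Phi(f_j)\le 0$, and since $d\ge2$, the numbers $f_j(o)$ are bounded. By the Arzel\`a--Ascoli theorem, we may assume that $f_j$ converges pointwise to some $f\in\F$.

From $f_j^*(p)\ge\langle p,x\rangle-f_j(x)$ for all $x$ we get $\liminf f_j^*\ge f^*$. The functions $f_j-\gamma$ are nonnegative, the functions $f_j^*$ are uniformly bounded on $U$, and $\mu$ is finite. So Fatou's lemma applies to both integrals and shows that $f$ minimizes $\Phi$. In particular $\Phi(f)\le 0$, so that $f-\gamma$ is integrable.

\vspace{2mm}

\noindent{\em Step 2: Raising gives $\mu\le m_f$.} Let $A\subset U$ be nonempty and compact. The function
$$ f_A(x):=\max_{p\in A}\big(\langle p,x\rangle-f^*(p)\big)$$
is convex and $R$-Lipschitz, and $f_A\le f$. If $\eta>0$ is the distance of $A$ from ${\rm bd}\,P$, then $\langle p,x\rangle+\eta\|x\|\le\gamma(x)$ for $p\in A$. Hence, by (\ref{e1}),
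\begin{equation}\label{e4}
f_A(x)\le\gamma(x)-\eta\|x\|+f(o).
\end{equation}
It follows that the set $E_t:=\{f<f_A+t\}$ is bounded for each $t>0$. We compare $f$ with
$$ g:=\max\{f,\,f_A+t\}\in\F.$$
We have $g-f\le t$ on $E_t$ and $g=f$ elsewhere. Further, $g\ge f$ implies $g^*\le f^*$, and $g\ge f_A+t$ implies $g^*\le f^*-t$ on $A$. Thus
$$ 0\le\Phi(g)-\Phi(f)\le t\,|E_t|-t\,\mu(A).$$
As $t\downarrow0$, the bounded sets $E_t$ decrease to $\{f=f_A\}$. By (\ref{e2}), we have $\nabla f\in A$ almost everywhere on this set. Therefore
$$\mu(A)\le|\{f=f_A\}|\le m_f(A).$$
Since $\mu$ is inner regular, $\mu(A)\le m_f(A)$ holds for all Borel sets $A\subset U$.

\vspace{2mm}

\noindent{\em Step 3: Lowering gives $m_f(U)\le\mu(U)$.} For $t>0$, we now compare $f$ with
$$ g:=\max\{f-t,\,\gamma\}\in\F.$$
Here $g\le f$ everywhere and $g=f-t$ on $\{f>\gamma+t\}$. Further, $g\ge f-t$ implies $g^*\le f^*+t$. Thus
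$$ 0\le\Phi(g)-\Phi(f)\le -t\,|\{f>\gamma+t\}|+t\,\mu(U).$$
Dividing by $t$ and letting $t\downarrow0$, we obtain $|\{f>\gamma\}|\le\mu(U)$.

If $f(x)=\gamma(x)$, choose $p\in{\rm bd}\,P$ with $\gamma(x)=\langle p,x\rangle$. The nonnegative function $f-\langle p,\cdot\rangle$ vanishes at $x$, so $\nabla f(x)$, if it exists, equals $p\notin U$. Therefore
$$ m_f(U)\le|\{f>\gamma\}|\le\mu(U).$$

By Steps 2 and 3, $m_f-\mu$ is a nonnegative measure of total mass zero. Hence $m_f=\mu$, and $K=\epi f$ is the required set. \hfill$\Box$

\section{Measures with compact support}\label{sec4}

One more comparison yields Theorem A. Suppose that $\mu$ is concentrated on a nonempty compact set $A\subset U$, and let $f$ be the minimizer found above. The function $g:=\max\{\gamma,f_A\}\in\F$ satisfies $f_A\le g\le f$, so that $g^*=f^*$ on $A$. Then
$$ 0\le\Phi(g)-\Phi(f)=\int_{\R^n}(g-f)\,\D x,$$
which forces $f=g$. By (\ref{e4}), we have $f(x)=\gamma(x)$ whenever $\|x\|\ge f(o)/\eta$. Thus $\epi f$ is $C$-full.

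\section{Proof of Theorem \ref{T2}}\label{sec5}

This section uses only Section \ref{sec2}. We abbreviate $S_K:=S_{d-1}(K,\cdot)$ and denote by $h_K(y):=\sup_{z\in K}\langle y,z\rangle$ the support function of $K$. For $K=\epi f$ we have
\begin{equation}\label{e5}
f^*(p)=\sigma(p)\,h_K(u(p)).
\end{equation}
The volume of the $k$-dimensional unit ball is $\kappa_k$, with $\kappa_0=1$. First we check that every $C$-close set fits into our setting.

\begin{lemma}\label{L1}
Every $C$-close set $K$ is the epigraph of some $f\in\F$. All gradients of $f$ lie in $P$, the function $f-\gamma$ tends to zero at infinity, and $f^*=0$ on ${\rm bd}\,P$. Moreover,
$$ \kappa_n\big(f(o)/(2R)\big)^n\le S_K(\Omega_C).$$
\end{lemma}

\begin{proof}
Let $z\in K$ and $y\in{\rm int}\,C$. For large $k$, the unit ball about $ky$ lies in $C$, and it contains a point $z_k\in K$, because $V_d(C\setminus K)<\infty$. The points $(1-1/k)z+z_k/k\in K$ converge to $z+y$. As $K$ is closed, we get $K+C\subset K\subset C$. Hence $K=\epi f$ for a real convex function $f\ge\gamma$ with
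$$ f(x+x')\le f(x)+\gamma(x')\quad\mbox{for }x,x'\in\R^n.$$
This shows that $f$ is $R$-Lipschitz and has its gradients in $P$.

The function $f-\gamma$ is Lipschitz and integrable, so it tends to zero at infinity. If $p\in{\rm bd}\,P$ and $x$ is an outer unit normal of $P$ at $p$, then $0\ge f^*(p)\ge(\gamma-f)(sx)\to0$ as $s\to\infty$.

Finally, $f>\gamma$ on the open ball of radius $f(o)/(2R)$ about $o$. At almost every point $x$ of this ball, (\ref{e2}) gives $f^*(\nabla f(x))\le\gamma(x)-f(x)<0$, and hence $\nabla f(x)\in U$. The last assertion now follows from (\ref{e3}).
\end{proof}

\begin{lemma}\label{L2}
If $K,L$ are $C$-close sets with finite surface area measures, then
$$ \kappa_{n-1}R\left(\frac{d_H(K,L)}{4R}\right)^d\le I:=\int_{\Omega_C}(h_L-h_K)\,\D(S_K-S_L).$$
\end{lemma}

In particular, the set in Theorem \ref{T1} is unique, as is known from \cite{Sch18}.

\begin{proof}
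Write $K=\epi f$ and $L=\epi g$ as in Lemma \ref{L1}. For almost all $x$ we can define
$$ Q(x):=g(x)+g^*(\nabla f(x))-\langle\nabla f(x),x\rangle\ge0.$$
By (\ref{e2}), $Q=g-f+(g^*-f^*)\circ\nabla f$. Since $\nabla f\in P$ and $g^*-f^*$ vanishes on ${\rm bd}\,P$, this gives
$$ \int_{\R^n}Q\,\D x=\int_{\R^n}(g-f)\,\D x+\int_U(g^*-f^*)\,\D m_f,$$
where all integrals are finite. We add the corresponding nonnegative expression with $f$ and $g$ interchanged. By (\ref{e3}) and (\ref{e5}), the sum is $I$. Hence $\int_{\R^n} Q\,\D x\le I$.

As $f-g$ tends to zero at infinity, $\delta:=\max|f-g|$ exists, and $d_H(K,L)\le\delta$. The assertion is symmetric in $K$ and $L$, so we may assume that $\delta=(f-g)(x_0)>0$ for some $x_0$. Put $t:=\delta/(4R)$. Then $f-g\ge2Rt$ on the ball $B$ of radius $t$ about $x_0$.

Fix a unit vector $e\in\R^n$. Using the point $x+te$ in the supremum that defines $g^*$, we get
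$$ Q(x)\ge t\langle\nabla f(x),e\rangle+g(x)-g(x+te).$$
Let $\ell$ be a line of direction $e$ which meets $B$ and at almost every point of which $\nabla f$ exists. Take $z\in\ell\cap B$ and $y=z-ke$ with $k>0$. Integration over the segment $[y,z]$ yields
\begin{align*}
\int_\ell Q\,\D\Ha^1&\ge t\big(f(z)-f(y)\big)+\int_0^t\big(g(y+se)-g(z+se)\big)\,\D s\\
&\ge t\,(f-g)(z)-t\,(f-g)(y)-Rt^2,
\end{align*}
because $g$ is $R$-Lipschitz. Letting $k\to\infty$, we obtain $\int_\ell Q\,\D\Ha^1\ge Rt^2$. By Fubini's theorem, $\int_{\R^n} Q\,\D x\ge\kappa_{n-1}t^{n-1}\cdot Rt^2=\kappa_{n-1}Rt^d$.
\end{proof}

\noindent{\em Proof of Theorem} \ref{T2}. It remains to estimate $I$. As in \cite{HS02, Sch21}, this is done by showing that the integrand is bounded and Lipschitz on $\omega$.

By Lemma \ref{L1}, we have $Mw\in K\cap L$ with $M:=2R(b/\kappa_n)^{1/n}$. Hence $h_K\ge-M$ on $\Sd$, while $h_K\le0$ on $C^\circ$. Let $a>0$ be the distance of $\omega$ from ${\rm bd}\,C^\circ$. For distinct $v,v'\in\omega$, the point $y:=v'+a(v'-v)/\|v'-v\|$ lies in $C^\circ$, and convexity gives
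$$ \frac{h_K(v')-h_K(v)}{\|v'-v\|}\le\frac{h_K(y)-h_K(v')}{a}\le\frac{M}{a}.$$
The same estimates hold for $L$. So the function $\psi:=h_L-h_K+M$, considered on $\omega$, has values in $[0,2M]$ and is $\lambda$-Lipschitz, with $\lambda:=2M/a$.

Let $\varepsilon>\delta_{LP}(S_K,S_L)$. Both measures are concentrated on $\omega$, so $S_L(\omega)\le S_K(\omega)+\varepsilon$ and
$$ S_K(\{\psi>s\})\le S_L(\{\psi+\lambda\varepsilon>s\})+\varepsilon\quad\mbox{for all }s.$$
Integration over $s\in[0,2M]$ gives $\int_\omega\psi\,\D(S_K-S_L)\le(\lambda b+2M)\varepsilon$. Consequently,
$$ I=\int_\omega\psi\,\D(S_K-S_L)+M\big(S_L(\omega)-S_K(\omega)\big)\le(\lambda b+3M)\,\varepsilon.$$
We let $\varepsilon\downarrow\delta_{LP}(S_K,S_L)$ and apply Lemma \ref{L2}. \hfill$\Box$

\end{document}
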